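\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Sp}{{\rm Spect}}
\newcommand{\conv}{{\rm conv}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1:} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\title{Free convolution with a circular element and extreme eigenvalues
of arbitrary deformations of i.i.d.\ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We locate the extreme eigenvalues of $M_N=A_N+\frac{\sigma_N}{\sqrt N}X_N$,
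where the entries of the $N\times N$ matrix $X_N$ are i.i.d., centered, with
variance one and a finite fourth moment. The deterministic matrix $A_N$ and the
noise level $\sigma_N>0$ are only assumed to be bounded. Thus $A_N$ may be
arbitrarily far from normal, $\sigma_N$ may tend to zero at any speed, and the
entries may be discrete. We prove that the spectrum of $M_N$ has asymptotically
the same outer boundary as the set
$S_N=\{z,\ \frac{\sigma_N^2}{N}\Tr|A_N-z|^{-2}\geq 1\}$, which is the spectrum
of the sum of $A_N$ and a free circular element. This determines the spectral
radius, the spectral abscissa and the convex hull of the spectrum. The absence of
eigenvalues beyond this boundary, and an exact separation property, need only two
moments. Earlier results required a bound on the resolvent of $A_N$, possibly
after a bounded rank modification, or a special structure such as that of a
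Toeplitz matrix.
\end{abstract}

\section{Introduction}

Square matrices with independent entries and no symmetry were first studied by
J.~Ginibre \cite{Gin65} in the sixties. Soon afterwards R.~May \cite{May72} used
them to discuss the stability of large dynamical systems, a question which is
decided by the outermost eigenvalues. Let $X_N$ be an $N\times N$ matrix whose
entries are independent copies of a centered complex random variable $\xi$ of
variance one. The empirical eigenvalue distribution of $X_N/\sqrt N$ converges to
the uniform law on the unit disc (see \cite{TV10} for the final form of this
theorem). Its spectral radius converges to $1$. This was proved in \cite{BY86}
under a fourth moment assumption, and with no further assumption by C.~Bordenave,
D.~Chafa\"\i\ and D.~Garc\'\i a-Zelada \cite{BCG22}.

Suppose that a deterministic matrix $A_N$ is added. Where are the outermost
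eigenvalues of $A_N+\sigma X_N/\sqrt N$? The global picture is given by free
probability. If $A_N$ converges in $*$-moments to $a$, the eigenvalue
distribution converges to the Brown measure of $a+\sigma c$, where $c$ is a
circular element $*$-free from $a$ \cite{Sni02}, \cite{TV10}; this measure is
computed in \cite{BL01}, \cite{Zho21}. But the limit does not see a set of $o(N)$
eigenvalues.

T.~Tao \cite{Tao13} showed that, when $A_N$ has bounded rank and norm, the
eigenvalues outside the limiting disc are close to those of $A_N$. C.~Bordenave
and M.~Capitaine \cite{BC16} treated deformations of full rank, at the points $z$
where $A_N-z$ has a bounded inverse after a bounded rank modification. Their
approach was extended to polynomials in \cite{BBCC21}. A.~Campbell,
G.~Cipolloni, L.~Erd\H{o}s and H.~C.~Ji \cite{CCEJ24} excluded outliers at the
optimal scale and counted the eigenvalues in each component of the spectrum,
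under regularity assumptions which include a bound on the resolvent of $A_N$ near
the edge. Diagonal deformations with a variance profile are studied in
\cite{AK24}. For a non-normal matrix, however, the resolvent is often very large
far away from the spectrum. In that situation the outliers have been located for
explicit families: Jordan blocks \cite{DH09}, \cite{BC16} and banded Toeplitz
matrices \cite{BZ20}, \cite{SV21}, \cite{BCC24}.

The following example shows what else can happen. Let $A_N$ be the direct sum of a
nilpotent Jordan block of size $\gamma\log N$ and of a zero matrix. All its
eigenvalues vanish, and the limiting distribution of $A_N+\sigma X_N/\sqrt N$ is
uniform on the disc of radius $\sigma$. Yet we shall see that the spectral radius
converges to $\max(\sigma,e^{-1/(2\gamma)})$. The general problem is familiar in
the study of neural networks \cite{AFM15}. It also arises in numerical analysis,
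where the eigenvalues of random perturbations are commonly plotted as a
substitute for pseudospectra \cite{TE05}. To our knowledge, not even the spectral
radius was known for a general $A_N$, including for Gaussian entries.

We solve this problem for the model
$$M_N=A_N+\delta_NX_N,\qquad \delta_N=\frac{\sigma_N}{\sqrt N},$$
under the following assumptions.
\begin{itemize}
\item The entries of $X_N$ are independent copies of a real or complex random
variable $\xi$, which does not depend on $N$, with $\E\xi=0$ and $\E|\xi|^2=1$.
The condition $\E|\xi|^4<\infty$ will be stated wherever it is needed.
\item $A_N$ is a deterministic complex matrix with $\Vert A_N\Vert\leq1$.
\item $0<\sigma_N\leq 1$.
\end{itemize}
Any bounded sequences $A_N$ and $\sigma_N$ are brought to this form by scaling.
The answer is expressed through the compact set
\begin{equation}\label{defS}
S_N=\Sp(A_N)\cup\Big\{z\notin\Sp(A_N),\ \ \frac{\sigma_N^2}{N}
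\Tr\big[(A_N-z)^*(A_N-z)\big]^{-1}\geq1\Big\}.
\end{equation}
Our main result, Theorem \ref{main}, says that if $\E|\xi|^4<\infty$, then
$\Sp(M_N)$ and $S_N$ have asymptotically the same outer boundary. In particular,
in probability,
$$\max_{\lambda\in\Sp(M_N)}|\lambda|-\max_{z\in S_N}|z|\longrightarrow0,\qquad
\max_{\lambda\in\Sp(M_N)}\Re\lambda-\max_{z\in S_N}\Re z\longrightarrow0.$$
The inequality in \eqref{defS} goes back to B.~Khoruzhenko \cite{Kho96}, as a
description of the limiting support. Y.~Ahmadian, F.~Fumarola and K.~Miller
\cite{AFM15} noticed that it may describe a larger region when $A_N$ is strongly
non-normal, and related this region to outliers on examples. The restriction to
the outer boundary cannot be removed (see Remark \ref{holes}).

The guiding idea comes from the work of M.~Capitaine, C.~Donati-Martin,
D.~F\'eral and M.~F\'evrier \cite{CDFF11} on deformed Wigner matrices. They
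compare the random matrix with the free convolution built from $A_N$ itself
rather than from its limit. The support of this $N$-dependent model is read on
the subordination function, and it already contains the outliers. The set $S_N$
is obtained by applying their criterion to the singular values of $A_N-z$. We
establish two properties of it:
\begin{enumerate}
\item a domain connected to infinity which avoids $S_N$ asymptotically contains
no eigenvalue of $M_N$, and a curve in this domain splits the spectra of $M_N$
and $A_N$ in the same way;
\item a domain connected to infinity which penetrates $S_N$ contains an
eigenvalue of $M_N$.
\end{enumerate}
The first property is the analogue of the inclusion and exact separation theorems
of \cite{CDFF11}. We prove it by the characteristic polynomial method of
\cite{BCG22} (see also \cite{BZ20}). The new point is that, outside $S_N$,
subharmonicity forces $\delta_N\Vert(A_N-z)^{-1}\Vert$ to be smaller than a power
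of $\delta_N$, and that this weak bound can replace the boundedness of the
resolvent.

The second property is the main difficulty. A piece of $S_N$ may carry any number
of eigenvalues between $1$ and $N$, and may be far from the spectrum of $A_N$, so
neither the limiting distribution nor exact separation detects it. We show that,
in a domain free of eigenvalues, $\log|\det(M_N-z)|^2$ is close to
$\log\E|\det(M_N-z)|^2$. Comparisons of this kind are classical for Gaussian
analytic functions \cite{Sod00}, and were recently used by Y.~Han and Z.~Song
\cite{HS26} to obtain limiting distributions of matrices with a variance profile.
We deduce that two samples with no eigenvalue in the domain, whose characteristic
polynomials are close near infinity, have close characteristic polynomials in the
whole domain. We then construct two samples which contradict this rigidity.

The fourth moment is used only for the second property. We do not know whether it
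is necessary there, and we do not obtain a rate of convergence.

Section \ref{secfree} relates $S_N$ to free convolution and bounds the resolvent
of $A_N$ outside $S_N$. Section \ref{secmoment} gives second moment estimates for
determinants, from which the first property is derived in Section \ref{secincl}.
The logarithm of the determinant is estimated in Section \ref{seclog}, and the
second property is proved in Section \ref{secexist}. The main theorem and two
applications are in Section \ref{secconv}. An Appendix contains a trace
computation and a small ball estimate.

Our conventions are as follows.
\begin{itemize}
\item[-] $\Vert\cdot\Vert$ is the Euclidean or operator norm,
$\Vert B\Vert_2=(\Tr B^*B)^{1/2}$, the identity matrix is written $1$, and
$e_1,\ldots,e_N$ is the canonical basis of $\C^N$. $B_{J,I}$ is the submatrix of
$B$ with rows in $J$ and columns in $I$.
\item[-] An \emph{exterior domain} is a connected open subset of $\C$ with
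bounded complement. $U\Subset V$ means that $\overline U$ is a compact subset of
$V$. If $\Delta$ is a disc, $\frac12\Delta$ is the concentric disc of half the
radius. Integrals over subsets of $\C$ are taken with respect to area.
\item[-] We set $B_N(z)=\delta_N(A_N-z)^{-1}$, all norms of $B_N(z)$ being
$+\infty$ on $\Sp(A_N)$. Thus $S_N=\{z,\ \Vert B_N(z)\Vert_2\geq1\}$. For an
$N\times N$ matrix $Y$, we set $M(Y)=A_N+\delta_NY$ and
$$D(Y,z)=\frac{\det(M(Y)-z)}{\det(A_N-z)}=\det(1+YB_N(z)).$$
\item[-] $Y_N=O_\PP(a_N)$ means that
$\lim_{L\to\infty}\limsup_N\PP(|Y_N|>La_N)=0$. The letters $C,c$ denote positive
constants independent of $N$. All our statements hold, with the same proofs, when
$N$ runs through a subsequence.
\end{itemize}

\section{Free convolution with a circular element}\label{secfree}

\subsection{Subordination and the set $S_N$}

This subsection explains the origin of $S_N$ and is not used in the proofs. Let
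$\mu_\sigma$ be the semicircle law of variance $\sigma^2$. For a compactly
supported probability measure $\nu$ on $\R$, the subordination function of
$\mu_\sigma\boxplus\nu$ is the inverse of
$H_{\sigma,\nu}(u)=u+\sigma^2\int\frac{d\nu(x)}{u-x}$ \cite{Bia97}. By
Proposition 2.2 of \cite{CDFF11}, the complement of the support of
$\mu_\sigma\boxplus\nu$ is the image under $H_{\sigma,\nu}$ of
$\{u\notin{\rm supp}(\nu),\ H'_{\sigma,\nu}(u)>0\}$.

Let $\nu_{N,z}$ be the symmetrized distribution of the singular values of
$A_N-z$, and let $c$ be a circular element $*$-free from $A_N$. The symmetrized
distribution of $|A_N+\sigma_Nc-z|$ is $\mu_{\sigma_N}\boxplus\nu_{N,z}$. By
symmetry, $0$ lies outside its support if and only if $z\notin\Sp(A_N)$ and
$$H'_{\sigma_N,\nu_{N,z}}(0)=1-\Vert B_N(z)\Vert_2^2>0.$$
Hence $S_N$ is the spectrum of $A_N+\sigma_Nc$ (see \cite{BL01}, \cite{BC16}).

\subsection{The resolvent of $A_N$ outside $S_N$}

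Since $\Vert A_N\Vert\leq1$ and $\delta_N\leq N^{-1/2}$, the set $S_N$ is
contained in $\{|z|\leq2\}$ and
\begin{equation}\label{far}
\Vert B_N(z)\Vert\leq\frac{\delta_N}2,\qquad\Vert B_N(z)\Vert_2\leq\frac12
\qquad\text{for }|z|\geq3.
\end{equation}
These bounds propagate thanks to the classical two constants theorem.

\begin{lemma}\label{twoconst}
Let $U\subset\C$ be open and connected, $\Delta\subset U$ a disc and $K\subset U$
a compact set. There is $\theta\in(0,1)$ with the following property. If
$a\leq b$ and $h$ is subharmonic on $U$, with $h\leq b$ on $U$ and $h\leq a$ on
$\Delta$, then $h\leq\theta a+(1-\theta)b$ on $K$.
\end{lemma}

\pf{Lemma \ref{twoconst}}
We may take $b=0$ and $a=-1$. Suppose that $h\leq-\epsilon$ on a disc of radius
$r$ and that the concentric disc of radius $5r$ lies in $U$. The mean value
inequality on discs of radius $3r$ gives $h\leq-\epsilon/9$ on the concentric
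disc of radius $2r$. Starting inside $\Delta$, one covers $K$ in a finite number
of such steps, which does not depend on $h$. \epf

\begin{proposition}\label{outside}
Let $\Omega$ be an exterior domain and $K\subset\Omega$ a closed subset of $\C$.
There is $\theta\in(0,1)$, depending only on $\Omega$ and $K$, such that:
\begin{itemize}
\item[(i)] if $\Vert B_N\Vert\leq1$ on $\Omega$, then
$\Vert B_N\Vert\leq\delta_N^\theta$ on $K$;
\item[(ii)] if $\Vert B_N\Vert_2\leq1$ on $\Omega$, then
$\Vert B_N\Vert_2\leq2^{-\theta}$ on $K$.
\end{itemize}
Both conclusions hold when $\Omega\cap S_N=\emptyset$.
\end{proposition}

\pf{Proposition \ref{outside}}
The functions $\log\Vert B_N\Vert$ and $\log\Vert B_N\Vert_2$ are subharmonic
outside $\Sp(A_N)$. On $K\cap\{|z|\leq3\}$, apply Lemma \ref{twoconst} with a
disc $\Delta\subset\Omega\cap\{|z|\geq3\}$ and use \eqref{far}. On the rest of
$K$, use \eqref{far} directly. \epf

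\section{Second moment estimates for $\det(1+YB)$}\label{secmoment}

Call \emph{matching} a set $\alpha$ of positions $(i,j)$, no two of which are in
the same row or column. Let $I(\alpha)$ and $J(\alpha)$ be its sets of rows and
columns, and $Y_\alpha=\prod_{(i,j)\in\alpha}Y_{ij}$. The Cauchy--Binet formula
gives
\begin{equation}\label{expand}
\det(1+YB)=\sum_\alpha c_\alpha Y_\alpha,\qquad
c_\alpha=\pm\det B_{J(\alpha),I(\alpha)}.
\end{equation}
Let ${\rm el}_k(B^*B)$ be the sum of the principal minors of order $k$ of $B^*B$,
that is, the $k$-th elementary symmetric function of its eigenvalues. By
Cauchy--Binet again,
\begin{equation}\label{coef1}
\sum_{|\alpha|=k}|c_\alpha|^2=k!\,{\rm el}_k(B^*B)\leq\Vert B\Vert_2^{2k}.
\end{equation}
For $i\in I$, we have $\det(B^*B)_{I,I}\leq\Vert Be_i\Vert^2
\det(B^*B)_{I\setminus\{i\},I\setminus\{i\}}$, so that
\begin{equation}\label{coef2}
\sum_{|\alpha|=k,\ i\in I(\alpha)}|c_\alpha|^2
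\leq k\,\Vert Be_i\Vert^2\,\Vert B\Vert_2^{2k-2}.
\end{equation}
The variables $(X_N)_\alpha$ are orthonormal. Writing
$k!=\int_0^\infty s^ke^{-s}ds$ in \eqref{coef1}, we obtain for
$z\notin\Sp(A_N)$, and then for all $z$ by continuity,
\begin{equation}\label{Psi}
\Psi_N(z):=\E|\det(M_N-z)|^2
=\int_0^\infty e^{-s}\det\big((A_N-z)(A_N-z)^*+s\delta_N^2\big)\,ds.
\end{equation}

\begin{lemma}\label{L2}
Let $r<1$ and $w\in[1,2]$, and let $B$ be a deterministic matrix with
$w\Vert B\Vert_2^2\leq r$. Let $Y$ and $Y'$ have centered entries of variance at
most $w$, the pairs $(Y_{ij},Y'_{ij})$ being independent. There is $C_r$,
depending only on $r$, such that the following holds.
\begin{itemize}
\item[(i)] $\E|\det(1+YB)|^2\leq(1-r)^{-1}$.
\item[(ii)] If $\E|Y_{ij}-Y'_{ij}|^2\leq p_i$ for all $i,j$, then
$$\E|\det(1+YB)-\det(1+Y'B)|^2\leq C_r\sum_ip_i\Vert Be_i\Vert^2.$$
\item[(iii)] For deterministic vectors $u$ and $v$,
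$$\E\big|\det(1+(Y+uv^*)B)-(1+v^*Bu)\det(1+YB)\big|^2
\leq C_r\Vert Bu\Vert^2\Vert B^*v\Vert^2.$$
\end{itemize}
\end{lemma}

\pf{Lemma \ref{L2}}
Point (i) follows from \eqref{coef1} and the orthogonality of the $Y_\alpha$.
The differences $Y_\alpha-Y'_\alpha$ are orthogonal as well. Changing one factor
at a time, we get for $|\alpha|=k$
$$\E|Y_\alpha-Y'_\alpha|^2\leq kw^{k-1}\sum_{i\in I(\alpha)}p_i.$$
With \eqref{coef2}, this gives (ii) with the constant $\sum_kk^2r^{k-1}$.

Let $Q$ be the quantity inside the modulus in (iii), and $T=Buv^*B$. When $1+YB$
is invertible,
$$Q=\det(1+YB)\;v^*\big[B(1+YB)^{-1}-B\big]u
=-\det(1+YB)\,\Tr\big[(1+YB)^{-1}YT\big].$$
Since $T$ has rank at most one, it follows that
$$tQ=\det(1+YB)-\det(1+Y(B+tT)).$$
Both sides are polynomials in $Y$, so this identity always holds. If $T=0$, then
$Q=0$. Otherwise choose $t>0$ with $t\Vert T\Vert_2=(1-\sqrt r)/3$. Then
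$\sqrt w\Vert B+tT\Vert_2\leq(1+\sqrt r)/2$, and (i) applies to both
determinants. As $\Vert T\Vert_2=\Vert Bu\Vert\Vert B^*v\Vert$, we obtain (iii).
\epf

\section{Inclusion of the spectrum and exact separation}\label{secincl}

Only two moments of $\xi$ are used in this section.

\begin{proposition}\label{nozero}
Let $V$ be an open subset of the Riemann sphere, and let $T_N$ be deterministic
holomorphic maps from $V$ to the $N\times N$ matrices. Assume that
$\sup_V\Vert T_N\Vert\to0$ and $\sup_V\Vert T_N\Vert_2\leq\rho$ for some
$\rho\in(0,1)$. Then, for every compact $K\subset V$,
$$\sup_{|w|\leq1,\ z\in K}|\det(1+wX_NT_N(z))|^{-1}=O_\PP(1).$$
\end{proposition}

\pf{Proposition \ref{nozero}}
Let $F_N(w,z)=\det(1+wX_NT_N(z))$. By Lemma \ref{L2} (i), $\E|F_N|^2$ is locally
bounded on $\{|w|<1/\rho\}\times V$, uniformly in $N$. By the mean value
inequality and Montel's theorem, the random holomorphic functions $F_N$ are tight
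for locally uniform convergence. It is therefore enough to show that any limit in
law $F$ of a subsequence has almost surely no zero.

Fix $z\in V$. As $F(0,z)=1$, we may write, for $w$ near $0$,
\begin{equation}\label{logF}
F(w,z)=\exp\Big(\sum_{k\geq1}\frac{(-1)^{k+1}}kp_kw^k\Big).
\end{equation}
Here $p_k$ is a universal polynomial in the first $k$ Taylor coefficients of
$F(\cdot,z)$, so it is the limit in law of $\Tr(X_NT_N(z))^k$. Lemma \ref{traces}
of the Appendix gives $\E|p_k|^2\leq(k+1)\rho^{2k}$. Hence, almost surely, the
series in \eqref{logF} converges for $|w|<1/\rho$, and $F(\cdot,z)$ does not
vanish on this disc.

Almost surely, this holds for all $z$ in a countable dense subset of $V$. If
$F(w_0,z_0)=0$, then, since $F(\cdot,z_0)\not\equiv0$, Hurwitz's theorem provides
a zero of $F(\cdot,z)$ for every $z$ close to $z_0$. This is a contradiction.
\epf

\begin{theorem}\label{inclusion}
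Let $\Omega$ be an exterior domain such that $\Omega\cap S_N=\emptyset$ for all
large $N$. Let $K\subset\Omega$ be a closed subset of $\C$ and
$\Gamma\subset\Omega$ a Jordan curve. With probability tending to one, $M_N$ has
no eigenvalue in $K$, and $M_N$ and $A_N$ have the same number of eigenvalues
inside $\Gamma$, counted with multiplicity.
\end{theorem}

\pf{Theorem \ref{inclusion}}
The map $B_N$ is holomorphic at infinity. Choose an open neighborhood $V$ of
$K\cup\Gamma\cup\{\infty\}$ in the sphere, with closure in
$\Omega\cup\{\infty\}$. By Proposition \ref{outside}, we can apply Proposition
\ref{nozero} to $T_N=B_N$ on $V$. So, with probability tending to one, none of
the matrices $A_N+w\delta_NX_N$, $w\in[0,1]$, has an eigenvalue in
$K\cup\Gamma$. The number of eigenvalues inside $\Gamma$ is then constant along
this interpolation. \epf

\section{Estimation of $\log|\det(M_N-z)|$}\label{seclog}

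In this section and the next one, we assume that $\E|\xi|^4<\infty$. Set
$$Z(Y,z)=\log\Psi_N(z)-\log|\det(M(Y)-z)|^2.$$
We first consider entries with a small Gaussian component.

\begin{proposition}\label{logdet}
Let $N\geq2$, $0<\epsilon\leq1$ and $Y=X_N+\epsilon G$, where $G$ is independent
of $X_N$ and has i.i.d.\ standard complex Gaussian entries. For every
deterministic matrix $H$,
$$\log\E|\det(H+Y)|^2-\E\log|\det(H+Y)|^2\leq C\log(N/\epsilon)\log N,$$
where $C$ depends only on $\E|\xi|^4$.
\end{proposition}

\pf{Proposition \ref{logdet}}
Divide $H$ and $Y$ by $\sqrt{1+\epsilon^2}$. The entries of $Y$ then have
variance one, a bounded fourth moment, and a Gaussian component of variance at
least $\epsilon^2/2$. For $I\subset\{1,\ldots,N\}$, let $Y^I$ be obtained from
$Y$ by replacing the rows outside $I$ by zero, and let
$\Psi(H,I)=\E|\det(H+Y^I)|^2$. We show by induction on $|I|$ that, for all $H$,
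\begin{equation}\label{induc}
\E\log|\det(H+Y^I)|^2\geq\log\Psi(H,I)-C\log(N/\epsilon)\sum_{k=1}^{|I|}\frac1k.
\end{equation}
This is trivial if $I=\emptyset$ or $\Psi(H,I)=0$, so we exclude these cases.

{\it Step 1: choice of a row.}
Let $d(J)$ be the Gram determinant of the rows of $H$ whose index is outside $J$,
and let $\Pi_J$ be the orthogonal projection onto the orthogonal complement of
these rows. Expanding the determinant into monomials in the entries of $Y$, and
using Cauchy--Binet, we get
$$\Psi(H,I)=\sum_{J\subset I}|J|!\,d(J).$$
Let $i\in I$, and let $h_i\in\C^N$ be the $i$-th row of $H$. Adding a vector to a
family multiplies its Gram determinant by the squared distance from this vector
to the span of the family. Hence, for $y\in\C^N$,
$$q_i(y):=\Psi(H+e_iy^T,I\setminus\{i\})=(h_i+y)^*K_i(h_i+y),$$
where
$$K_i=\sum_{J\subset I,\ i\in J}(|J|-1)!\,d(J)\,\Pi_J.$$
Therefore $\sum_{i\in I}\Vert K_i\Vert\leq\Psi(H,I)$, and we can choose $i\in I$
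such that
$$a:=\frac{\Vert K_i\Vert}{\Psi(H,I)}\leq\frac1{|I|}.$$

{\it Step 2: cost of revealing this row.}
Let $y$ be the $i$-th row of $Y$ and $Q=q_i(y)/\Psi(H,I)$. We have
$\E q_i(y)=h_i^*K_ih_i+\Tr K_i=\Psi(H,I)$. Thus $\E Q=1$ and $a>0$. The usual
variance bound for quadratic forms gives
$${\rm Var}(q_i(y))\leq C\big(\Vert K_ih_i\Vert^2+\Tr K_i^2\big)
\leq C\Vert K_i\Vert\,\Psi(H,I),$$
so that ${\rm Var}(Q)\leq Ca$. Moreover $Q\geq a|v^*(h_i+y)|^2$ for some unit
vector $v$, and the complex variable $v^*y$ has a density bounded by
$2/(\pi\epsilon^2)$. Together with Chebyshev's inequality, this yields
$$\PP(Q\leq s)\leq\min\Big(Ca,\frac{2s}{a\epsilon^2}\Big),\qquad0<s\leq\frac12.$$
Since $x-1-\log x\leq(x-1)^2$ for $x\geq1/2$,
\begin{eqnarray*}
-\E\log Q=\E(Q-1-\log Q)&\leq&{\rm Var}(Q)
+\int_0^\infty\PP\big(Q\leq\min(\tfrac12,e^{-r})\big)\,dr\\
&\leq&Ca\Big(1+\log\frac1{a\epsilon}\Big).
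\end{eqnarray*}
The last expression increases with $a\in(0,1]$, so it is at most
$C\log(N/\epsilon)/|I|$. Conditionally on $y$, apply the induction hypothesis to
$H+e_iy^T$ and $I\setminus\{i\}$, and then average over $y$. This gives
\eqref{induc}. The case $I=\{1,\ldots,N\}$ is the proposition. \epf

To remove the Gaussian component, we use the following result of T.~Tao and
V.~Vu (\cite{TV08}, Theorem 2.1). For every $C_1>0$, there are $C_2,C_3>0$,
depending on $C_1$ and on the law of $\xi$, such that every deterministic $H$
with $\Vert H\Vert\leq N^{C_1}$ satisfies
\begin{equation}\label{TV}
\PP\big(\Vert(H+X_N)^{-1}\Vert\geq N^{C_2}\big)\leq C_3/N.
\end{equation}
By convention, the norm is infinite if $H+X_N$ is singular.

\begin{proposition}\label{apriori}
Let $U\Subset\Omega$ be open sets, and let $\mathcal E_N$ be the event that $M_N$
has no eigenvalue in $\Omega$. For every $a>0$, there is $C_a$ such that, for all
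large $N$,
$$\sup_{z\in U}\E\big[{\bf 1}_{\mathcal E_N}|Z(X_N,z)|\big]
\leq C_a\delta_N^{-a}.$$
\end{proposition}

\pf{Proposition \ref{apriori}}
Fix $z\in U$ and write $Z=Z(X_N,z)=Z_+-Z_-$. We have $\E Z_-\leq\E e^{-Z}=1$. On
$\mathcal E_N$, we have $|\det(M_N-z)|\geq c^N$, while $\Psi_N(z)\leq C^N$ by
\eqref{Psi}. So
\begin{equation}\label{crude}
Z_+\leq CN\quad\text{on }\mathcal E_N.
\end{equation}
This settles the case $N\leq\delta_N^{-a}$.

Otherwise, $H=(A_N-z)/\delta_N$ has norm at most $CN^{1/a}$ and \eqref{TV}
applies. Take $\epsilon=N^{-C_2-3}$, let $Y$ be as in Proposition \ref{logdet},
and set
$$\tilde Z=\log\E|\det(H+Y)|^2-\log|\det(H+Y)|^2.$$
As before $\E\tilde Z_-\leq1$, so $\E\tilde Z_+\leq C\log^2N$. Outside an event
of probability at most $C/N$, we have $\Vert(H+X_N)^{-1}\Vert\leq N^{C_2}$ and
$\Vert G\Vert\leq N^2$, whence $|\det(H+Y)|\leq e\,|\det(H+X_N)|$. Also
$\E|\det(H+Y)|^2\geq\E|\det(H+X_N)|^2$, by Jensen's inequality for the
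expectation over $G$. Thus $Z\leq\tilde Z+2$ outside this event, on which we use
\eqref{crude}. We obtain $\E[{\bf 1}_{\mathcal E_N}Z_+]\leq C\log^2N$. This is
enough because $N\leq\delta_N^{-2}$. \epf

\section{Existence of eigenvalues near the outer boundary}\label{secexist}

This section is devoted to the converse of Theorem \ref{inclusion}.

\begin{theorem}\label{converse}
Assume that $\E|\xi|^4<\infty$. Let $\Omega$ be an exterior domain and
$K\subset\Omega$ a closed subset of $\C$ such that $K\cap S_N\neq\emptyset$ for
all large $N$. Then
$$\PP(\Sp(M_N)\cap\Omega\neq\emptyset)\longrightarrow1.$$
\end{theorem}

We argue by contradiction. Passing to a subsequence, assume that the event
$\mathcal E_N$ of Proposition \ref{apriori} has probability at least $2\eta$, for
some $\eta\in(0,1/2]$. We drop the index $N$ from $A_N$, $B_N$, $X_N$ and
$\delta_N$, and we always take $N$ large.

Since $S_N\subset\{|z|\leq2\}$, we may assume that $K$ is compact. Fix a closed
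disc $\Delta\subset\Omega\cap\{|z|>3\}$ and connected open sets such that
$$K\cup\Delta\subset U_2\Subset U_1\Subset U\Subset\Omega.$$
Define
$$\Lambda=\Big(1+\E\Big[{\bf 1}_{\mathcal E_N}\int_U|Z(X,\cdot)|\Big]\Big)\log N,
\qquad\kappa=\Lambda^{-2}.$$
Then $\kappa\to0$ and, by Proposition \ref{apriori},
\begin{equation}\label{subpoly}
\Lambda\delta^a\longrightarrow0\quad\text{and}\quad\delta^a=o(\kappa)
\qquad\text{for every }a>0.
\end{equation}
Let $\G$ be the set of matrices $Y$ such that $M(Y)$ has no eigenvalue in
$\Omega$ and
$$\Vert Y\Vert\leq3\sqrt N,\qquad\int_U|Z(Y,\cdot)|\leq\Lambda,\qquad
\inf_\Delta|D(Y,\cdot)|\geq\frac1\Lambda.$$
We know that $\Vert X\Vert/\sqrt N\to2$ in probability (see \cite{BS10},
Chapter 5). Markov's inequality handles the second condition. The third one
follows from Proposition \ref{nozero} and \eqref{far}. Hence
\begin{equation}\label{good}
\PP(X\in\G)\geq\eta.
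\end{equation}

Follow a path in $U_2$ from the center of $\Delta$ to a point of $K\cap S_N$. The
function $\max(\Vert B\Vert/\kappa,\Vert B\Vert_2)$ is continuous with values in
$(0,+\infty]$. It is smaller than $1$ at the start, by \eqref{far} and
\eqref{subpoly}, and at least $1$ at the end. So there is a deterministic point
$z_N\in U_2\setminus\Sp(A)$ with
\begin{equation}\label{zN}
\max\big(\Vert B(z_N)\Vert/\kappa,\ \Vert B(z_N)\Vert_2\big)=1.
\end{equation}
We shall show that neither of the two terms can be equal to $1$.

\subsection{The Hilbert--Schmidt norm}

\begin{lemma}\label{bulk}
There is $\rho\in[1/2,1)$ such that $\Vert B(z_N)\Vert_2\leq\rho$ for all large
$N$. Consequently, $\Vert B(z_N)\Vert=\kappa$.
\end{lemma}

\pf{Lemma \ref{bulk}}
By \eqref{coef1} and \eqref{zN}, $\E|D(X,z_N)|^2\leq N+1$. In view of
\eqref{good}, there exists $Y\in\G$ with $|D(Y,z_N)|\leq N$. Let $t=\Lambda^2$
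and
$$h(z)=\log\det\big((A-z)(A-z)^*+t\delta^2\big)-\log|\det(M(Y)-z)|^2.$$
By Cauchy--Binet, the first determinant is a sum of squared moduli of polynomials
in $z$, so its logarithm is subharmonic. The second term is harmonic on $\Omega$.
Thus $h$ is subharmonic on $\Omega$.

Keeping only $s\geq t$ in \eqref{Psi}, we get $h\leq t+Z(Y,\cdot)$. On $\Delta$,
the bounds $\Psi_N(z)\geq|\det(A-z)|^2$ and \eqref{far} give
$$h\leq\log\det(1+tB^*B)+Z(Y,\cdot)\leq\frac t4+Z(Y,\cdot).$$
By the mean value inequality, $h\leq t+C\Lambda$ on $U_1$ and
$h\leq t/4+C\Lambda$ on $\frac12\Delta$. Lemma \ref{twoconst} provides
$\theta>0$, independent of $N$, such that
$$h(z_N)\leq\Big(1-\frac{3\theta}4\Big)t+C\Lambda.$$
On the other hand, since $\Vert B(z_N)\Vert\leq\kappa$ and
$\log(1+x)\geq x(1-x)$ for $x\geq 0$,
\begin{eqnarray*}
h(z_N)&=&\log\det\big(1+tB(z_N)^*B(z_N)\big)-\log|D(Y,z_N)|^2\\
&\geq&t(1-t\kappa^2)\Vert B(z_N)\Vert_2^2-2\log N.
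\end{eqnarray*}
As $t\kappa^2\to0$ and $\log N\leq\Lambda=o(t)$, we conclude that
$\Vert B(z_N)\Vert_2^2\leq1-3\theta/4+o(1)$. \epf

Proposition \ref{nozero} can now be applied to the constant maps $T_N=B(z_N)$. It
gives
\begin{equation}\label{Dlower}
D(X,z_N)^{-1}=O_\PP(1).
\end{equation}

\subsection{Rigidity of the characteristic polynomial}

\begin{lemma}\label{rigid}
There is $b\in(0,1)$ such that the following holds for all large $N$. If
$Y,Y'\in\G$ and $\int_\Delta|D(Y',\cdot)-D(Y,\cdot)|^2\leq\delta^{1/2}$, then
$$\sup_{z\in U_1}\Big|\frac{\det(M(Y')-z)}{\det(M(Y)-z)}-1\Big|\leq\delta^b.$$
\end{lemma}

\pf{Lemma \ref{rigid}}
Denote the ratio by $\phi(z)$. It is holomorphic and has no zero in $\Omega$. The
harmonic function $\log|\phi|^2=Z(Y,\cdot)-Z(Y',\cdot)$ has norm at most
$2\Lambda$ in $L^1(U)$. Choose a connected open set $U'$ with
$U_1\Subset U'\Subset U$. Interior gradient estimates give
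$|\phi'/\phi|\leq C\Lambda$ on $U'$.

By the mean value inequality and the lower bound on $|D(Y,\cdot)|$, we have
$|\phi-1|\leq C\Lambda\delta^{1/4}$ on $\frac12\Delta$. Cauchy's estimate and
\eqref{subpoly} then give $|\phi'/\phi|\leq C\Lambda\delta^{1/4}$ on
$\frac14\Delta$.

Let $K'\subset U'$ be a connected finite union of closed discs which contains
$U_1$. Lemma \ref{twoconst}, applied to $\log|\phi'/\phi|$, shows that
$|\phi'/\phi|\leq C\Lambda\delta^{\theta/4}$ on $K'$ for some $\theta\in(0,1)$.
Every point of $K'$ is joined to the center of $\Delta$ by a path in $K'$ of
bounded length. Integrating along this path, we get
$|\phi-1|\leq C\Lambda\delta^{\theta/4}$ on $K'$. By \eqref{subpoly}, we may take
$b=\theta/5$. \epf

\subsection{The columns of the resolvent}

We first apply Lemma \ref{rigid} to matrices which differ in a single row.

\begin{lemma}\label{columns}
For all large $N$, $\max_i\Vert B(z_N)e_i\Vert\leq C\delta^b$.
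\end{lemma}

\pf{Lemma \ref{columns}}
Let $i=i(N)$ achieve the maximum. Write $B_Y(z)=\delta(M(Y)-z)^{-1}$, so that
$B_Y=B(1+YB)^{-1}$ where both sides are defined. Let $Y^{[i]}$ be the matrix $Y$
with its $i$-th row replaced by zero.

{\it Step 1: choice of a sample.}
Apply Lemma \ref{L2} (iii) at the point $z_N$, with $u=e_i$ and
$v=B(z_N)e_i/\Vert B(z_N)e_i\Vert$. Dividing by $D(X,z_N)$ and using
\eqref{Dlower}, we get
$$v^*B_X(z_N)e_i=\Vert B(z_N)e_i\Vert\,(1+O_\PP(\kappa)).$$
By Lemma \ref{L2} (ii) and \eqref{far},
$\E\int_\Delta|D(X,\cdot)-D(X^{[i]},\cdot)|^2\leq C\delta^2$. Hence $X$ belongs
with probability at least $\eta/2$ to the set $\G'$ of all $Y\in\G$ such that
$$\Vert B_Y(z_N)e_i\Vert\geq\frac12\Vert B(z_N)e_i\Vert,\qquad
\int_\Delta|D(Y,\cdot)-D(Y^{[i]},\cdot)|^2\leq\delta.$$
By Fubini's theorem, we can fix all the rows but the $i$-th in such a way that
the set $\mathcal R$ of those $x\in\C^N$ which complete them into an element of
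$\G'$ has probability at least $\eta/2$. Fix $x^0\in\mathcal R$, and let
$Y^0\in\G'$ be the corresponding matrix. Set $M^0=M(Y^0)$ and
$$y(z)=B_{Y^0}(z)e_i=(y_1(z),\ldots,y_N(z))^T.$$
This vector is holomorphic on $\Omega$. It is enough to prove that
$\Vert y(z_N)\Vert\leq C\delta^b$.

{\it Step 2: $y$ is almost supported on a bounded number of coordinates.}
Let $x\in\mathcal R$, and let $Y$ be the corresponding matrix. Since
$Y^{[i]}=(Y^0)^{[i]}$, we have
$\int_\Delta|D(Y,\cdot)-D(Y^0,\cdot)|^2\leq4\delta$. Moreover
$$\frac{\det(M(Y)-z)}{\det(M^0-z)}=1+\sum_j(x_j-x_j^0)y_j(z).$$
By Lemma \ref{rigid}, for all $x\in\mathcal R$, the function $\sum_jx_jy_j$ lies
in a fixed ball of radius $C\delta^b$ of the Hilbert space $L^2(U_1)$. Lemma
\ref{smallball} of the Appendix yields a set $J$ of indices, of cardinality at
most some $m$ independent of $N$, such that
$$\sum_{j\notin J}\int_{U_1}|y_j|^2\leq C\delta^{2b}.$$
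Let $r_0>0$ be such that $2r_0<{\rm dist}(U_2,\C\setminus U_1)$. By the mean
value inequality, the restriction $y_{J^c}$ of $y$ to the indices outside $J$
satisfies
\begin{equation}\label{light}
\Vert y_{J^c}(z)\Vert\leq C\delta^b\qquad\text{for }|z-z_N|\leq r_0.
\end{equation}

{\it Step 3: the remaining coordinates.}
We may assume that $J\neq\emptyset$. We have $(M^0-z)y(z)=\delta e_i$ and
$\Vert M^0\Vert\leq4$. Taking the rows in $J$ and using \eqref{light}, we get
$$\Vert(M^0_{J,J}-z)\,y_J(z)\Vert\leq C\delta^b\qquad\text{for }|z-z_N|\leq r_0.$$
The matrix $M^0_{J,J}$ has at most $m$ eigenvalues. So there is a circle centered
at $z_N$, of radius between $r_0/2$ and $r_0$, which stays at distance at least
$r_0/(4m+4)$ from all of them. On this circle,
$\Vert(M^0_{J,J}-z)^{-1}\Vert\leq C$ by Cramer's rule, and therefore
$\Vert y_J\Vert\leq C\delta^b$. By the maximum principle,
$\Vert y_J(z_N)\Vert\leq C\delta^b$. \epf

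\subsection{The operator norm}

It remains to exclude that $\Vert B(z_N)\Vert=\kappa$. We modify $X$ so as to
move its mean in a direction of rank one. Near infinity this has almost no effect
on the determinant, whereas at $z_N$ the effect is of order $\kappa$.

\medskip
\pf{Theorem \ref{converse}}
The real or the imaginary part of $B(z_N)$ has norm at least $\kappa/2$. So there
are real unit vectors $u,v$ with $|v^TB(z_N)u|\geq\kappa/2$.

{\it Step 1: tilted matrices.}
Let $\mu$ be the law of $\xi$. Choose a real function $\varphi$ with
$|\varphi|\leq1$, $\E\varphi(\xi)=0$ and $\omega:=\E[\xi\varphi(\xi)]\neq0$. For
instance, one can center the indicator function of $\{\Re\xi>0\}$ or of
$\{\Im\xi>0\}$. Fix $s_0\in(0,\eta/2]$ with $(1+s_0)\rho^2<1$.

For $0<s\leq s_0$, construct $X^s$ from $X$ as follows. Independently for each
$(i,j)$, with probability $s|u_iv_j|$, replace $X_{ij}$ by an independent variable
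of law $(1+{\rm sign}(u_iv_j)\varphi)\mu$. The entries of $X^s$ are independent,
with laws $(1+su_iv_j\varphi)\mu$. The density of the law of $X^s$ with respect
to that of $X$ has second moment at most
$\prod_{i,j}(1+s^2u_i^2v_j^2)\leq e^{s^2}$. The total variation distance between
these laws is thus at most $\frac12(e^{s^2}-1)^{1/2}\leq s$, and \eqref{good}
gives
\begin{equation}\label{tiltgood}
\PP(X^s\in\G)\geq\eta/2.
\end{equation}

{\it Step 2: effect on the determinant.}
Write $X^s=\tilde X+s\omega\,uv^T$. The entries of $\tilde X$ are centered, with
variance at most $1+s_0$, and
$$\E|\tilde X_{ij}-X_{ij}|^2\leq\E|X^s_{ij}-X_{ij}|^2\leq3s|u_iv_j|\leq3|u_i|.$$
Let $z\in\Delta\cup\{z_N\}$, so that $\Vert B(z)\Vert_2\leq\rho$. By the
Cauchy--Schwarz inequality,
$$\sum_i|u_i|\,\Vert B(z)e_i\Vert^2\leq\max_i\Vert B(z)e_i\Vert.$$
Apply Lemma \ref{L2} (iii) to $\tilde X$, and Lemma \ref{L2} (ii) to the pair
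$(\tilde X,X)$. We obtain
\begin{equation}\label{tilt}
\E\big|D(X^s,z)-(1+s\omega\,v^TB(z)u)D(X,z)\big|^2
\leq C\Vert B(z)\Vert^4+C\max_i\Vert B(z)e_i\Vert.
\end{equation}
For $z\in\Delta$, we combine this with \eqref{far} and Lemma \ref{L2} (i), and
get
\begin{equation}\label{tiltfar}
\E\int_\Delta|D(X^s,\cdot)-D(X,\cdot)|^2\leq C\delta.
\end{equation}
For $z=z_N$, the right-hand side of \eqref{tilt} is at most
$C\kappa^4+C\delta^b=o(\kappa^2)$, by Lemma \ref{columns} and \eqref{subpoly}.
Using \eqref{Dlower}, we find that, for each fixed $s$,
\begin{equation}\label{tiltnear}
\frac{D(X^s,z_N)}{D(X,z_N)}=1+s\omega\,v^TB(z_N)u+\kappa\,\varepsilon_N(s),
\end{equation}
where $\varepsilon_N(s)\to0$ in probability.

{\it Step 3: conclusion.}
Let $n=\lceil4/\eta\rceil$ and $s_l=ls_0/n$ for $1\leq l\leq n$. Construct the
matrices $X^{s_1},\ldots,X^{s_n}$ from the same $X$. By \eqref{tiltgood}, the
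expected number of those which belong to $\G$ is at least $2$. Hence, with
probability at least $1/n$, two of them belong to $\G$.

On the other hand, \eqref{tiltfar} and \eqref{tiltnear} show that, with
probability tending to one, we have for all $l\neq l'$
$$\int_\Delta|D(X^{s_l},\cdot)-D(X^{s_{l'}},\cdot)|^2\leq\delta^{1/2}
\quad\text{and}\quad
\Big|\frac{D(X^{s_l},z_N)}{D(X^{s_{l'}},z_N)}-1\Big|
\geq\frac{|\omega|s_0}{4n}\,\kappa.$$
For large $N$ these two events intersect, and Lemma \ref{rigid} gives
$\kappa\leq C\delta^b$. This contradicts \eqref{subpoly}. \epf

\section{Convergence of the extreme eigenvalues}\label{secconv}

Denote by $d_H$ the Hausdorff distance and by $\conv$ the convex hull. For a
compact set $S\subset\C$, let $\hat S$ be the union of $S$ and of the bounded
components of its complement. The \emph{outer boundary} of $S$ is
$\partial\hat S$. Every subsequence of $(S_N)$ has a further subsequence which
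converges for $d_H$, so the assumption in 2) below is not a restriction.

\begin{theorem}\label{main}
Assume that $\E|\xi|^4<\infty$.
\begin{itemize}
\item[1)] $d_H(\conv\,\Sp(M_N),\conv\,S_N)\to0$ in probability. In particular,
in probability,
$$\max_{\lambda\in\Sp(M_N)}|\lambda|-\max_{z\in S_N}|z|\to0,\qquad
\max_{\lambda\in\Sp(M_N)}\Re\lambda-\max_{z\in S_N}\Re z\to0.$$
\item[2)] Suppose that $S_N$ converges for $d_H$ to a compact set $S$. Let
$\epsilon>0$, and let $\Gamma$ be a Jordan curve disjoint from $\hat S$. With
probability tending to one:
\begin{itemize}
\item[a)] every eigenvalue of $M_N$ is within distance $\epsilon$ of $\hat S$;
\item[b)] every point of $\partial\hat S$ is within distance $\epsilon$ of an
eigenvalue of $M_N$;
\item[c)] $M_N$ and $A_N$ have the same number of eigenvalues inside $\Gamma$.
\end{itemize}
\end{itemize}
Statements a) and c) remain true without the fourth moment assumption.
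\end{theorem}

\pf{Theorem \ref{main}}
We begin with 2). Let $K$ be a closed subset of $\C$ disjoint from $\hat S$.
Since $\C\setminus\hat S$ is connected, $K$ is contained in an exterior domain
whose closure is disjoint from $\hat S$. This domain avoids $S_N$ for large $N$.
So Theorem \ref{inclusion} applies to $K$, and a) and c) follow.

Let $z_0\in\partial\hat S\subset S$, and let $\Delta_0$ be the open disc of
center $z_0$ and radius $\epsilon/2$. It contains a point of
$\C\setminus\hat S$. Hence it meets an exterior domain $\Omega_1$ whose closure
is disjoint from $\hat S$. By the above, with probability tending to one, $M_N$
has no eigenvalue in $\Omega_1$. Now $\Omega=\Omega_1\cup\Delta_0$ is an exterior
domain, and the closure of $\frac12\Delta_0$ meets $S_N$ for large $N$. By
Theorem \ref{converse}, with probability tending to one, $M_N$ has an eigenvalue
in $\Omega$, and therefore in $\Delta_0$. Covering $\partial\hat S$ by finitely
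many such discs, we obtain b).

To prove 1), we may pass to a subsequence along which $S_N$ converges to some
$S$. Since $\conv\,\hat S=\conv\,\partial\hat S=\conv\,S$, the claim follows from
a) and b). \epf

Our first application concerns the pseudospectra
$$\Sp_\epsilon(A)=\Sp(A)\cup\{z,\ \Vert(A-z)^{-1}\Vert\geq1/\epsilon\}.$$
When the noise is smaller than any power of $1/N$, a single random perturbation
recovers their convex hull, and so the pseudospectral radius and abscissa.

\begin{corollary}\label{pseudo}
Assume that $\E|\xi|^4<\infty$ and that $N^k\delta_N\to0$ for every $k$. If
$\delta_N\leq\epsilon_N\leq N\delta_N$, then
$d_H(\conv\,\Sp(M_N),\conv\,\Sp_{\epsilon_N}(A_N))\to0$ in probability.
\end{corollary}

\pf{Corollary \ref{pseudo}}
Both $S_N$ and $\Sp_{\epsilon_N}(A_N)$ lie between $P_N=\{\Vert B_N\Vert\geq1\}$
and $P'_N=\{\Vert B_N\Vert\geq1/N\}$. Pass to a subsequence along which $P_N$
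converges to some $P$. Let $K$ be a closed set disjoint from $\conv\,P$. By
Proposition \ref{outside} (i), $\Vert B_N\Vert\leq\delta_N^\theta<1/N$ on $K$ for
large $N$. Hence $\conv\,P'_N$ also converges to $\conv\,P$, and Theorem
\ref{main} applies. \epf

The second application is a phase transition which is not produced by any spiked
eigenvalue of $A_N$.

\begin{corollary}\label{jordan}
Assume that $\E|\xi|^4<\infty$ and $\sigma_N=\sigma\in(0,1]$. Let $0\leq a<1$ and
$\gamma>0$. Let $A_N$ be the direct sum of $m=\lceil N^a\rceil$ nilpotent Jordan
blocks of size $k=\lceil\gamma\log N\rceil$ and of a zero matrix. Then the
spectral radius of $M_N$ converges in probability to
$\max(\sigma,e^{-(1-a)/(2\gamma)})$.
\end{corollary}

\pf{Corollary \ref{jordan}}
For $|z|=r>0$,
$$\Vert B_N(z)\Vert_2^2=\frac{\sigma^2}N
\Big(\frac{N-mk}{r^2}+m\sum_{j=1}^k\frac{k-j+1}{r^{2j}}\Big).$$
This is decreasing in $r$, so $S_N$ is a disc. The contribution of the first term
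tends to $\sigma^2/r^2$. That of the second one tends to $0$ if $r\geq1$, and
equals $N^{a-1+2\gamma\log(1/r)+o(1)}$ if $r<1$. The radius of $S_N$ therefore
converges to the announced value, and we conclude by Theorem \ref{main}. \epf

\begin{remark}\label{holes}
{\rm Statement b) does not extend to the whole of $S$. Let $A_N$ be the nilpotent
Jordan block of size $N$, let $\sigma_N=\sigma<1$ and let $\xi$ be a standard
complex Gaussian variable. The disc $\{|z|<\sqrt{1-\sigma^2}\}$ is contained in
$S$. It is shown in \cite{BC16} that the eigenvalues of $M_N$ in this disc
converge in law to the zeros of a Gaussian analytic function, which form a
discrete random set.}
\end{remark}

\section{Appendix}

We prove here the two estimates used in Proposition \ref{nozero} and in Lemma
\ref{columns}. The truncation in the first one follows \cite{BCG22}.

\begin{lemma}\label{traces}
Let $T_N$ be deterministic matrices with $\Vert T_N\Vert\to0$ and
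$\Vert T_N\Vert_2\leq\rho<1$. For every $k\geq1$ and $L>0$,
$$\limsup_N\E\min\big(|\Tr(X_NT_N)^k|^2,L\big)\leq(k+1)\rho^{2k}.$$
\end{lemma}

\pf{Lemma \ref{traces}}
Write $X$ and $T$ for $X_N$ and $T_N$.

{\it Step 1: reduction to bounded entries.}
Given $\epsilon>0$, there is a bounded function $\xi'$ of $\xi$, centered and of
variance one, with $\E|\xi-\xi'|^2\leq\epsilon$. Let $X'$ be the corresponding
matrix. By Newton's identities, $\Tr(XT)^k$ is a fixed polynomial in the parts of
degree $1,\ldots,k$ of the expansion \eqref{expand} of $\det(1+XT)$. These parts
have norm at most $1$ in $L^2$. By Lemma \ref{L2} (ii) and orthogonality, they
change by at most $C\sqrt\epsilon$ in $L^2$ when $X$ is replaced by $X'$. Hence
the expectation in the statement changes by a quantity which tends to $0$ with
$\epsilon$, uniformly in $N$. We may thus assume that $\xi$ is bounded.

{\it Step 2: cumulant expansion.}
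Let $\tau$ be the permutation $(1\cdots k)(k+1\cdots2k)$. Then
$$|\Tr(XT)^k|^2=\sum_{i_1,j_1,\ldots,i_{2k},j_{2k}}\
\prod_{a=1}^{2k}X^{(a)}_{i_aj_a}T^{(a)}_{j_ai_{\tau(a)}},$$
where the superscript $(a)$ means complex conjugation of the entry if $a>k$, and
nothing otherwise. The moment-cumulant formula gives
$\E|\Tr(XT)^k|^2=\sum_\pi K_\pi\Theta_\pi$. Here $\pi$ runs over the partitions
of $\{1,\ldots,2k\}$ with no singleton, $K_\pi$ is a product of joint cumulants
of $\xi$ and $\bar\xi$, and
$$\Theta_\pi=\sum_{(i_V,j_V)_{V\in\pi}}\ \prod_{a=1}^{2k}
T^{(a)}_{j_{V(a)}\,i_{V(\tau(a))}},$$
where $V(a)$ is the block containing $a$. Each of the indices $i_V$ and $j_V$
occurs in exactly $|V|\geq2$ factors.

If every index of such a sum occurs in at least two factors, then the sum is
bounded in modulus by the product of the $\ell^2$ norms of the factors. This
follows by summing over one index at a time, with the Cauchy--Schwarz inequality.
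If some block $V$ has size $l\geq3$, we fix $i_V=i$, apply this bound to the
other indices, and sum over $i$. We obtain
$$|\Theta_\pi|\leq\sum_i\Vert Te_i\Vert^l\leq\Vert T\Vert\longrightarrow0.$$

Suppose now that $\pi$ is a pairing, viewed as an involution. Then
$|K_\pi|\leq1$, and $\Theta_\pi$ is a product of traces of words of even length
in $T,\bar T,T^T,T^*$, of total length $2k$. The trace of a word of length $2l$
is at most $\Vert T\Vert^{2l-2}\rho^2$ in modulus. So $\Theta_\pi\to0$ unless all
the words have length two, in which case $|\Theta_\pi|\leq\rho^{2k}$. The factors
$a$ and $\pi(a)$ always share their first index. They share their second index if
and only if $\tau\pi(a)=\pi\tau(a)$. Thus all the words have length two if and
only if $\pi$ commutes with $\tau$. There are $k$ such pairings which exchange
the two cycles of $\tau$, and at most one which preserves them. \epf

The second estimate rests on a theorem of D.~Kleitman \cite{Kle70}: if $k$
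vectors of a Hilbert space have norm larger than $r$, their sum with independent
uniform signs lies in a given closed ball of radius $r$ with probability at most
$2^{-k}\binom k{\lfloor k/2\rfloor}\leq(k+1)^{-1/2}$.

\begin{lemma}\label{smallball}
Assume that $\E|\xi|^4<\infty$, and let $\xi_1,\ldots,\xi_N$ be independent
copies of $\xi$. For every $\eta>0$ there is $m$, depending only on $\eta$ and
$\E|\xi|^4$, with the following property. Let $y_1,\ldots,y_N$ be vectors of a
complex Hilbert space such that $\sum_j\xi_jy_j$ lies in some closed ball of
radius $r>0$ with probability at least $\eta$. Then there is a set $J$ with
$$|J|\leq m\qquad\text{and}\qquad\sum_{j\notin J}\Vert y_j\Vert^2\leq8(m+1)r^2.$$
\end{lemma}

\pf{Lemma \ref{smallball}}
Let $\zeta_j=\xi_j-\xi_j'$, where $(\xi_j')$ is an independent copy of $(\xi_j)$.
Then $\PP(\Vert\sum_j\zeta_jy_j\Vert\leq2r)\geq\eta^2$.

Suppose that $J_1,\ldots,J_n$ are disjoint sets with
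$\sum_{j\in J_l}\Vert y_j\Vert^2\geq4r^2$ for each $l$. The vectors
$W_l=\sum_{j\in J_l}\zeta_jy_j$ are independent and symmetric. They satisfy
$\E\Vert W_l\Vert^2\geq8r^2$ and $\E\Vert W_l\Vert^4\leq C(\E\Vert W_l\Vert^2)^2$.
By the Paley--Zygmund inequality, $\PP(\Vert W_l\Vert>2r)\geq c$. Let $k$ be the
number of indices $l$ for which $\Vert W_l\Vert>2r$. Multiply the $W_l$ by
independent uniform signs, which does not change their joint law, and apply
Kleitman's theorem conditionally. This gives
$$\eta^2\leq\E(k+1)^{-1/2}\leq(cn)^{-1/2},$$
so that $n\leq m:=1/(c\eta^4)$.

In particular, $J=\{j,\ \Vert y_j\Vert\geq2r\}$ has at most $m$ elements. The
other indices can be split greedily into groups on which
$\sum\Vert y_j\Vert^2\in[4r^2,8r^2)$, and one last group on which this sum is
smaller than $4r^2$. There are at most $m$ groups of the first kind, and the
lemma follows. \epf

\begin{thebibliography}{99}

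\bibitem{AFM15} Y.~Ahmadian, F.~Fumarola and K.~D.~Miller. Properties of networks
with partially structured and partially random connectivity. {\it Phys. Rev. E}
91 (2015), 012820.

\bibitem{AK24} J.~Alt and T.~Kr\"uger. Spectrum occupies pseudospectrum for
random matrices with diagonal deformation and variance profile. arXiv:2404.17573.

\bibitem{BS10} Z.~D.~Bai and J.~W.~Silverstein. {\it Spectral Analysis of Large
Dimensional Random Matrices}, second edition. Springer, 2010.

\bibitem{BY86} Z.~D.~Bai and Y.~Q.~Yin. Limiting behavior of the norm of products
of random matrices and two problems of Geman--Hwang. {\it Probab. Theory Related
Fields} 73 (1986).

\bibitem{BZ20} A.~Basak and O.~Zeitouni. Outliers of random perturbations of
Toeplitz matrices with finite symbols. {\it Probab. Theory Related Fields} 178
(2020).

\bibitem{BBCC21} S.~Belinschi, C.~Bordenave, M.~Capitaine and G.~C\'ebron.
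Outlier eigenvalues for non-Hermitian polynomials in independent i.i.d.\ matrices
and deterministic matrices. {\it Electron. J. Probab.} 26 (2021).

\bibitem{Bia97} P.~Biane. On the free convolution with a semi-circular
distribution. {\it Indiana Univ. Math. J.} 46 (1997).

\bibitem{BL01} P.~Biane and F.~Lehner. Computation of some examples of Brown's
spectral measure in free probability. {\it Colloq. Math.} 90 (2001).

\bibitem{BC16} C.~Bordenave and M.~Capitaine. Outlier eigenvalues for deformed
i.i.d.\ random matrices. {\it Comm. Pure Appl. Math.} 69 (2016).

\bibitem{BCC24} C.~Bordenave, M.~Capitaine and F.~Chapon. Outliers of
perturbations of banded Toeplitz matrices. Preprint, 2024.

\bibitem{BCG22} C.~Bordenave, D.~Chafa\"\i\ and D.~Garc\'\i a-Zelada. Convergence
of the spectral radius of a random matrix through its characteristic polynomial.
{\it Probab. Theory Related Fields} 182 (2022).

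\bibitem{CCEJ24} A.~Campbell, G.~Cipolloni, L.~Erd\H{o}s and H.~C.~Ji. On the
spectral edge of non-Hermitian random matrices. arXiv:2404.17512.

\bibitem{CDFF11} M.~Capitaine, C.~Donati-Martin, D.~F\'eral and M.~F\'evrier.
Free convolution with a semicircular distribution and eigenvalues of spiked
deformations of Wigner matrices. {\it Electron. J. Probab.} 16 (2011).

\bibitem{DH09} E.~B.~Davies and M.~Hager. Perturbations of Jordan matrices.
{\it J. Approx. Theory} 156 (2009).

\bibitem{Gin65} J.~Ginibre. Statistical ensembles of complex, quaternion, and
real matrices. {\it J. Math. Phys.} 6 (1965).

\bibitem{HS26} Y.~Han and Z.~Song. A new second-moment method for spectral
measures of inhomogeneous non-Hermitian random matrices. arXiv:2611.25547.

\bibitem{Kho96} B.~Khoruzhenko. Large-$N$ eigenvalue distribution of randomly
perturbed asymmetric matrices. {\it J. Phys. A} 29 (1996).

\bibitem{Kle70} D.~J.~Kleitman. On a lemma of Littlewood and Offord on the
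distributions of linear combinations of vectors. {\it Adv. Math.} 5 (1970).

\bibitem{May72} R.~M.~May. Will a large complex system be stable? {\it Nature}
238 (1972).

\bibitem{SV21} J.~Sj\"ostrand and M.~Vogel. Toeplitz band matrices with small
random perturbations. {\it Indag. Math.} 32 (2021).

\bibitem{Sni02} P.~\'Sniady. Random regularization of Brown spectral measure.
{\it J. Funct. Anal.} 193 (2002).

\bibitem{Sod00} M.~Sodin. Zeros of Gaussian analytic functions. {\it Math. Res.
Lett.} 7 (2000).

\bibitem{Tao13} T.~Tao. Outliers in the spectrum of iid matrices with bounded
rank perturbations. {\it Probab. Theory Related Fields} 155 (2013).

\bibitem{TV08} T.~Tao and V.~Vu. Random matrices: the circular law. {\it Commun.
Contemp. Math.} 10 (2008).

\bibitem{TV10} T.~Tao and V.~Vu. Random matrices: universality of ESDs and the
circular law (with an appendix by M.~Krishnapur). {\it Ann. Probab.} 38 (2010).

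\bibitem{TE05} L.~N.~Trefethen and M.~Embree. {\it Spectra and Pseudospectra}.
Princeton University Press, 2005.

\bibitem{Zho21} P.~Zhong. Brown measure of the sum of an elliptic operator and a
free random variable in a finite von Neumann algebra. arXiv:2108.09844.

\end{thebibliography}

\end{document}
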